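# Sharp remainders in the eigenfunction expansion of a Sturm–Liouville Green's function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Habermann found the pointwise limit of the rescaled truncation error $NE_N$ in the bilinear expansion of a Sturm–Liouville Green's function, assuming $p,w\in C^2$. We assume only that $pw$ is positive and continuous, with an arbitrary modulus of continuity $\omega$, and prove an asymptotic formula that is uniform on the closed square. With $\varepsilon=\omega(1/N)$, the rate of convergence is $\varepsilon\log(1/\varepsilon)$ on the diagonal and $\varepsilon$ off it. Both rates are optimal for every $\omega$, and we compute the term that produces the logarithm. For merely integrable coefficients the limit holds almost everywhere.

## 1. Introduction

Consider
$$-(p\phi')'+q\phi=\lambda w\phi\quad\text{on }(a,b),$$
where $p,w>0$ a.e., $q$ is real, and $1/p,q,w\in L^1_{\rm loc}$. Fix a self-adjoint realisation in $L^2(w\,dx)$ with separated boundary conditions. Assume that it is bounded below with discrete spectrum $\lambda_0<\lambda_1<\cdots$, and let $\phi_n$ be real orthonormal eigenfunctions. For large $N$ and $k$, put
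$$E_N(x,y)=\sum_{n>N}\frac{\phi_n(x)\phi_n(y)}{\lambda_n},\qquad T_k(x,y)=\sum_{\lambda_n>k^2}\frac{\phi_n(x)\phi_n(y)}{\lambda_n}.$$
Let $A=\sqrt{pw}$, and let the Liouville coordinate $\ell$ be a primitive of $\sqrt{w/p}$.

The problem is *regular* if $(a,b)$ is bounded and $1/p,q,w\in L^1(a,b)$. The spectral assumptions are then automatic. In this case we take $\ell(a)=0$ and put $L=\ell(b)$. We set $\chi_a=-1$ if the condition at $a$ is Dirichlet and $\chi_a=1$ otherwise, and define $\chi_b$ likewise.

### Previous results

Habermann [H, Theorem 1.1], extending [FH], treated regular problems with positive $p,w\in C^2[a,b]$ and $q\in C[a,b]$. She proved that
$$\lim_{N\to\infty}NE_N(x,y)=\frac{L}{\pi^2A(x)}\times\begin{cases}1,&x=y\in(a,b),\\ 1+\chi_x,&x=y\in\{a,b\},\\ 0,&x\ne y.\end{cases}\tag{1}$$
The theorem gives no rate or uniformity. She asked whether the $C^2$ assumption can be relaxed.

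Two other lines of work give information on the diagonal.

* One-term asymptotics of Weyl functions and spectral functions are known under minimal hypotheses, by work of Kac, Kasahara [K], Bennewitz [B], and Eckhardt, Kostenko and Teschl [EKT]. The diagonal limit at Lebesgue points can be deduced from these results, without a rate.
* For Hölder coefficients of exponent $\alpha\in(0,1]$, the best pointwise remainder I know is due to Miyazaki [M2]. It holds for Dirichlet operators in divergence form, of any even order and in any dimension. Here it says that, at interior points,
$$\sum_{\lambda_n\le k^2}\phi_n(x)^2=\frac{k}{\pi A(x)}+O(k^{1-\theta})\quad\text{for every }\theta<\alpha.\tag{2}$$
For the eigenvalue counting function in one dimension, the endpoint $\theta=\alpha$ is attained [M1]. By partial summation, these results give the rate $N^{-\theta}$, $\theta<\alpha$, in the first case of (1).

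### New results

A *modulus* is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(1)=1$. We write $\sigma\in C^\omega$ if $|\sigma(s)-\sigma(t)|\le C\omega(|s-t|)$. Every continuous function on a compact interval lies in some $C^\omega$.

Throughout, $\sigma$ denotes $\log A$ as a function of the Liouville coordinate. If $p,w\in C^\omega[a,b]$ are positive, then $\sigma\in C^\omega$. Define
$$\Phi(r)=\int_1^\infty\frac{\cos(r\xi)}{\xi^2}\,d\xi .$$
Thus $\Phi(0)=1$ and $\Phi(r)=O(1/|r|)$.

**Theorem 1 (uniform asymptotics).** *Let the problem be regular, with $\sigma\in C^\omega[0,L]$. Put $k=\pi N/L$ and $\varepsilon=\omega(1/k)$. Then, uniformly in $x,y\in[a,b]$, with $s=\ell(x)$ and $t=\ell(y)$,*
$$\begin{aligned}\pi k\sqrt{A(x)A(y)}\,E_N(x,y)={}&\Phi(k(s-t))+\chi_a\Phi(k(s+t))+\chi_b\Phi(k(2L-s-t))\\&+O\!\left(\varepsilon\log\Big(2+\frac1{\varepsilon(1+k|s-t|)}\Big)\right).\end{aligned}\tag{3}$$

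In particular, (1) holds at every point whenever $pw$ is continuous and positive on $[a,b]$. The error in (1) is $O(\varepsilon\log(1/\varepsilon))$ for $x=y$ and $O(\varepsilon)$ for $x\ne y$. Formula (3) also describes the transitions between the three cases of (1).

**Theorem 2 (second term).** *In the setting of Theorem 1, fix $c>0$. Uniformly for $t=\ell(x)\in[2c,L-2c]$,*
$$\pi kA(x)E_N(x,x)=1-\mathcal D_k+O(\varepsilon),$$
*where*
$$\mathcal D_k=\int_0^c\big(\sigma(t+h)+\sigma(t-h)-2\sigma(t)\big)\cos(2kh)\,\frac{e^{-2k\varepsilon h}-e^{-2kh}}{2h}\,dh .$$

**Theorem 3 (sharpness).** *Consider $p=w=e^\sigma$ and $q=0$ on $[0,1]$. In (a) and (b) the separated boundary conditions are arbitrary.*

*(a) Let $0<\alpha<1$ and let $\sigma(x)=\sum_{j\ge0}2^{-\alpha j}\cos(2^{j+1}\pi x)$, the $\alpha$-Hölder Weierstrass function. For every $x\in(0,1)$, along $N=2^n$,*
$$\pi^2NA(x)E_N(x,x)=1-\frac\alpha2\cos(2\pi Nx)\frac{\log N}{N^\alpha}+O(N^{-\alpha}).$$

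*(b) For every modulus $\omega$ and every $x\in(0,1)$ there is $\sigma\in C^\omega$ with*
$$\limsup_{N\to\infty}\frac{|\pi^2NA(x)E_N(x,x)-1|}{\omega(1/N)\log(1/\omega(1/N))}>0 .$$

*(c) For every modulus $\omega$ and all $0<x<y<1$ there is $\sigma\in C^\omega$ such that, with Neumann conditions,*
$$\limsup_{N\to\infty}\frac{N|E_N(x,y)|}{\omega(1/N)}>0 .$$

Since $\max(|\cos\theta|,|\cos2\theta|)\ge\frac12$, the logarithm in (a) occurs at every interior point. The optimal diagonal rate for $\alpha$-Hölder coefficients is therefore exactly $N^{-\alpha}\log N$, and by (b) this includes $\alpha=1$. It follows, by partial summation and (15) below, that (2) is false in general for $\theta=\alpha$, in contrast with the counting function.

To my knowledge, Theorems 1–3 are new. We complement them with a result for discontinuous coefficients and singular problems.

Call $x\in(a,b)$ *good* if the means of $1/p$ and $w$ over the interval between $x$ and $x\pm h$ have finite positive limits $r_\pm$ and $w_\pm$ as $h\downarrow0$. Put $A_\pm(x)=\sqrt{w_\pm/r_\pm}$. Almost every point is good, with $A_\pm=A$. An endpoint of a regular problem is good if this condition holds on its inner side. The missing value $A_-(a)$ or $A_+(b)$ is then defined as $\infty$ for a Dirichlet condition and $0$ otherwise.

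**Theorem 4.** *Let the problem be regular or singular.*

*(a) For all good $x,y$,*
$$\lim_{k\to\infty}\pi kT_k(x,y)=\frac{2\cdot\mathbf 1_{x=y}}{A_-(x)+A_+(x)}.$$
*For a regular problem, $\pi^2NE_N(x,y)/L$ has the same limit.*

*(b) If $\sigma\in C^\omega$ locally, then (3) holds locally uniformly in $(a,b)^2$ as $k\to\infty$, with $T_k$ in place of $E_N$ and the two boundary terms omitted.*

Part (a) answers Habermann's question with no smoothness assumption. As noted above, its diagonal case is essentially known.

For the associated Laguerre polynomials, $\lambda_n=n$, so (b) with $\omega(h)=h$ gives $E_N(x,y)=O(1/N)$ for $x\ne y$. Habermann proved $N^\gamma E_N(x,y)\to0$ for $\gamma<1/2$ and asked whether this holds for all $\gamma<1$ [H, §3.2]. It does.

**Sources of the methods.** Smoothing a coefficient at the scale of the wavelength goes back to [CDS]. Riccati equations are a classical tool for Weyl functions; see [At]. Lemma 6 is a variant of Pleijel's formula [P]. The construction for Theorem 3(c) is inspired by the concentrating eigenfunctions of [CZ]. The rescaling in Section 5 follows the idea of [K, B, EKT].

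## 2. The resolvent

In Sections 2–4 we identify points with their Liouville coordinates. The equation with spectral parameter $z$ becomes
$$u'=v/A,\qquad v'=(Q-zA)u,\qquad\text{where }Q\,dt=q\,dx.$$

We use the following standard facts (see [T, Ch. 9], [Z], and Mercer's theorem). For $\operatorname{Im}z>0$ the resolvent kernel is given by the absolutely convergent series
$$G(s,t;z)=\sum_n\frac{\phi_n(s)\phi_n(t)}{\lambda_n-z}.$$
Let $\psi_-$ and $\psi_+$ be the Weyl solutions at the left and right endpoints. They have no interior zeros, the functions $m_\pm=\pm A\psi_\pm'/\psi_\pm$ have positive imaginary part in the interior, and
$$G(s,t;z)=-\frac1{m_-(s)+m_+(s)}\,\frac{\psi_+(t)}{\psi_+(s)}\qquad(s\le t).\tag{4}$$

We work on an interval $[0,L]$ on which $\sigma\in C^\omega$ and $Q\in L^1$. For Theorems 1 and 2 this is the whole interval. For Theorem 4(b) it is an arbitrary compact subinterval, translated to start at $0$. Implied constants may depend on the problem, this interval and $c$, but not on the spectral parameter or the points.

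Concavity of $\omega$ gives, for $\kappa\ge1$ and $h\geq 0$,
$$\kappa\,\omega(1/\kappa)\ge1,\qquad \omega(1/\kappa)\min(1,\kappa h)\le\omega(h).\tag{5}$$

Write $z=\zeta^2$ with $|\zeta|\ge1$, and put $\nu=\omega(1/|\zeta|)$. Extend $\sigma$ from $[0,L]$ by constants, and let $\beta(t)$ be its mean over $[t,t+1/|\zeta|]$. Put $B=e^\beta$ and $\Delta=\sigma-\beta$. Then
$$\Delta=O(\nu),\qquad\beta'=O(|\zeta|\nu).$$
For a solution $(u,v)$ define
$$f=\frac12\Big(\sqrt B\,u+\frac{v}{i\zeta\sqrt B}\Big),\qquad g=\frac12\Big(\sqrt B\,u-\frac{v}{i\zeta\sqrt B}\Big).$$
With $V=Q/(2i\zeta B)$, differentiation gives
$$\begin{aligned}f'&=(i\zeta\cosh\Delta+V)f+(\tfrac12\beta'+i\zeta\sinh\Delta+V)g,\\ g'&=(\tfrac12\beta'-i\zeta\sinh\Delta-V)f-(i\zeta\cosh\Delta+V)g.\end{aligned}\tag{6}$$
In particular, if the solution is nontrivial and $|g|\le4|f|$, then
$$f'/f=i\zeta+O\big(|\zeta|\nu+|Q|/|\zeta|\big).\tag{7}$$

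For $\eta=\operatorname{Im}\zeta>0$, set
$$\delta=\frac{|\zeta|\nu}{\eta},\qquad \mathcal G(s,t;\zeta)=-2i\zeta\sqrt{A(s)A(t)}\,G(s,t;\zeta^2).$$
By (5), $1/|\zeta|\le\nu\le\delta$ and $1/\eta\le\delta$. Hence $e^{-c'\eta}=O(\delta^2)$ for each fixed $c'>0$.

For $t\in[2c,L-2c]$ put
$$R(\zeta)=\int_0^ce^{2i\zeta h}\big(\sigma(t+h)+\sigma(t-h)-2\sigma(t)\big)\,dh .$$
Splitting $\sigma=\Delta+\beta$ and integrating the $\beta$ part by parts gives
$$R(\zeta)=O\big(\nu/\eta+e^{-2c\eta}/|\zeta|\big)=O(\nu/\eta).\tag{8}$$

**Lemma 5.** *There is $\delta_0>0$ such that the following holds whenever $0<\arg\zeta\le\pi/4$ and $\delta\le\delta_0$. For $s,t\in[0,L]$,*
$$\mathcal G(s,t;\zeta)=e^{i\zeta|s-t|}+\rho_-(0)e^{i\zeta(s+t)}+\rho_+(L)e^{i\zeta(2L-s-t)}+O\big(\delta e^{-\eta|s-t|/2}\big),\tag{9}$$
*where the coefficients $\rho_-(0),\rho_+(L)$ have absolute value at most $4$. If $[0,L]$ is the whole interval of a regular problem, they may be replaced by $\chi_a,\chi_b$. Moreover, for $t\in[2c,L-2c]$,*
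$$\mathcal G(t,t;\zeta)=1+i\zeta R(\zeta)+O(\delta^2+\nu).\tag{10}$$

*Proof.* Define
$$\rho_\pm=\frac{i\zeta B-m_\pm}{i\zeta B+m_\pm}.$$
The denominator has imaginary part at least $B\operatorname{Re}\zeta\ge B|\zeta|/\sqrt2$. So $|1+\rho_\pm|\le2\sqrt2$, and $|\rho_\pm|\le4$.

Form $f,g$ from $\psi_+$, so that $\rho_+=g/f$. The inequality $|g|\le4|f|$ extends by continuity to the closed interval, so $f$ vanishes nowhere on it. By (6), $\rho_+'=-2i\zeta\rho_++F$, where
$$F=-2i\zeta(\cosh\Delta-1)\rho_++\tfrac12\beta'(1-\rho_+^2)-i\zeta(1+\rho_+^2)\sinh\Delta-V(1+\rho_+)^2.$$
Thus, for $0\le r\le L-t$,
$$\rho_+(t)=e^{2i\zeta r}\rho_+(t+r)-\int_0^re^{2i\zeta h}F(t+h)\,dh.\tag{11}$$
Since $F=O(|\zeta|\nu+|Q|/|\zeta|)$, this identity and its mirror image give
$$\rho_+(t)=\rho_+(L)e^{2i\zeta(L-t)}+O(\delta),\qquad\rho_-(s)=\rho_-(0)e^{2i\zeta s}+O(\delta).\tag{12}$$

Let $s\le t$. Substituting $m_\pm=i\zeta B(1-\rho_\pm)/(1+\rho_\pm)$ and $\psi_+=B^{-1/2}f(1+\rho_+)$ into (4), we obtain
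$$\mathcal G(s,t;\zeta)=e^{(\Delta(s)+\Delta(t))/2}\,\frac{(1+\rho_-(s))(1+\rho_+(t))}{1-\rho_-(s)\rho_+(s)}\,\frac{f(t)}{f(s)}.\tag{13}$$
By (12), $\rho_-(s)\rho_+(s)=O(\delta+e^{-2\eta L})=O(\delta)$. So for small $\delta_0$ the denominator is bounded away from zero, and (13) extends to the endpoints. By (7), again for small $\delta_0$,
$$\frac{f(t)}{f(s)}=\exp\Big(i\zeta(t-s)+O\big(\delta(1+\eta(t-s))\big)\Big)=e^{i\zeta(t-s)}+O\big(\delta e^{-\eta(t-s)/2}\big).$$
Insert this and (12) into (13). We get (9) with the additional term $\rho_-(0)\rho_+(L)e^{i\zeta(2L-t+s)}$. That term is $O(e^{-\eta L})$ and is absorbed in the error.

At a Dirichlet endpoint the corresponding coefficient $\rho_\pm$ equals $-1$. At any other regular endpoint $m_\pm$ is a fixed real number, so $\rho_\pm=1+O(1/|\zeta|)$. Both reflected exponentials in (9) are bounded by $e^{-\eta|s-t|}$. This justifies the replacement by $\chi_a,\chi_b$.

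Now let $t\in[2c,L-2c]$. By (12), $\rho_+=O(\delta)$ on $[t,t+c]$. On this interval, therefore,
$$F=\tfrac12\beta'-i\zeta\Delta+O\big(|\zeta|\nu\delta+|Q|/|\zeta|\big).$$
Use (11) with $r=c$ and integrate the term containing $\beta'$ by parts. This gives
$$\rho_+(t)=i\zeta\int_0^ce^{2i\zeta h}\big(\sigma(t+h)-\beta(t)\big)\,dh+O(\delta^2+\nu).$$
Replacing $\beta(t)$ by $\sigma(t)$ costs $O(\nu)$, because $\zeta\int_0^ce^{2i\zeta h}dh=O(1)$. The same formula holds for $\rho_-(t)$ with $\sigma(t-h)$ in place of $\sigma(t+h)$. Finally, (13) gives $\mathcal G(t,t;\zeta)=1+\rho_-(t)+\rho_+(t)+O(\delta^2+\nu)$, which proves (10). ∎

## 3. From the resolvent to the truncation error

Let $k$ be large and $\varepsilon=\omega(1/k)$. Fix $K=\max(1,4/\delta_0)$, put $\eta_0=Kk\varepsilon$, and consider the outward ray
$$\Gamma=\{\zeta=k+(1+i)\eta:\ \eta\ge\eta_0\}.$$
On $\Gamma$ we have $k+\eta\le|\zeta|\le2(k+\eta)$, $\nu\le\varepsilon$, and
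$$\delta\le2\varepsilon(k+\eta)/\eta\le2/K+2\varepsilon\le\delta_0 .$$
So Lemma 5 applies on $\Gamma$. In particular, $G(s,t;\zeta^2)=O(1/|\zeta|)$ there.

**Lemma 6.** *Uniformly in $s,t\in[0,L]$,*
$$\pi k\sqrt{A(s)A(t)}\,T_k(s,t)=k\operatorname{Re}\int_\Gamma\mathcal G(s,t;\zeta)\frac{d\zeta}{\zeta^2}+O(\varepsilon).\tag{14}$$
*If $k'=k+O(k\varepsilon)$, then $T_{k'}-T_k=O(\varepsilon/k)$ uniformly.*

*Proof.* Let $\Gamma'$ be the image of $\Gamma$ under $z=\zeta^2$, and let $z_0$ be its initial point. Put $X=k^2$ and $Y=\operatorname{Im}z_0$. Then $Y\asymp X\varepsilon$ and $0\le\operatorname{Re}z_0-X\le Y$. By Cauchy–Schwarz,
$$\sum_n\frac{Y|\phi_n(s)\phi_n(t)|}{|\lambda_n-z_0|^2}\le\big(\operatorname{Im}G(s,s;z_0)\operatorname{Im}G(t,t;z_0)\big)^{1/2}=O(1/k).\tag{$*$}$$
The eigenvalues between $k^2$ and $k'^2$ satisfy $|\lambda_n-z_0|=O(Y)$. By $(*)$, the sum of $|\phi_n(s)\phi_n(t)|$ over them is $O(Y/k)=O(k\varepsilon)$. This proves the second assertion.

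For real $\lambda$, put
$$\Theta(\lambda)=\operatorname{Im}\int_{\Gamma'}\frac{dz}{z(\lambda-z)}=\frac{\arg(z_0-\lambda)-\arg z_0}{\lambda}.$$
Here arguments lie in $(0,\pi)$, and values at $\lambda=0$ are defined by continuity. We claim that
$$\left|\frac{\pi\mathbf 1_{\lambda>X}}{\lambda}-\Theta(\lambda)-\operatorname{Im}\frac{\log(z_0/X)}{\lambda-z_0}\right|\le\frac{CY^2}{X|\lambda-z_0|^2}.$$
If $|\lambda-z_0|<3Y$, each of the three terms is $O(1/X)$, which suffices. Otherwise, the expression inside the absolute value equals
$$\operatorname{Im}\int_X^{z_0}\Big(\frac1{\lambda-z}-\frac1{\lambda-z_0}\Big)\frac{dz}z .$$
On this segment $|z|\ge X$, $|z-z_0|\le\sqrt2\,Y$ and $|\lambda-z|\ge|\lambda-z_0|/2$. The claim follows.

Put $\lambda=\lambda_n$, multiply by $\phi_n(s)\phi_n(t)$, and sum. Using $(*)$ and $\log(z_0/X)\,G(s,t;z_0)=O(\varepsilon/k)$, we get
$$\pi T_k(s,t)=\operatorname{Im}\int_{\Gamma'}G(s,t;z)\frac{dz}z+O(\varepsilon/k),$$
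which is (14).

It remains to justify exchanging the sum and the integral. For this purpose constants may depend on $k$. On $\Gamma'$ we have $\operatorname{Im}z\asymp|z|$, so $|\lambda-z|\asymp|\lambda|+|z|$. The bound $\operatorname{Im}G(t,t;z)=O(|z|^{-1/2})$ then gives $\sum_{|\lambda_n|\le r}\phi_n(t)^2=O(\sqrt r)$. By dyadic summation, $\sum_n\phi_n(t)^2/|\lambda_n-z|=O(|z|^{-1/2})$ on $\Gamma'$. So Fubini's theorem applies. ∎

**Lemma 7.** *In the setting of Theorem 1, $\sqrt{\lambda_N}=k+O(k\varepsilon)$. Consequently,*
$$E_N=T_k+O(\varepsilon/k)\quad\text{uniformly}.\tag{15}$$

*Proof.* Take $\zeta=\sqrt{\lambda_N}$ and $u=\phi_N$. Then $g=\bar f$, so (7) holds. Let $\vartheta$ be a continuous argument of $f$.

The zeros of $u$ are the points where $\vartheta\in\frac\pi2+\pi\mathbb Z$. Near a zero, $\cot\vartheta=-\zeta Bu/v$ and $u'=v/A$, so these levels are crossed only upwards. By Sturm's oscillation theorem, $u$ has exactly $N$ interior zeros. Hence $|\vartheta(L)-\vartheta(0)-\pi N|\le\pi$.

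Integrating the imaginary part of (7) and using (5) gives $\zeta L=\pi N+O(\zeta\,\omega(1/\zeta))$. Thus $\zeta\sim k$, and then $\zeta=k+O(k\varepsilon)$. Since $E_N=T_\zeta$, Lemma 6 gives (15). ∎

**Proof of Theorems 1 and 4(b).** Let $r\ge0$. Add to $\Gamma$ the segment from $k$ to its initial point, which has length $O(k\varepsilon)$, and rotate the resulting ray to the real axis. This gives, uniformly in $r$,
$$k\operatorname{Re}\int_\Gamma e^{i\zeta r}\frac{d\zeta}{\zeta^2}=\Phi(kr)+O(\varepsilon).$$
Now insert (9) into (14). With $r=|s-t|$, the error in (9) contributes at most a constant times
$$\varepsilon\int_{k\varepsilon}^\infty\frac{e^{-\eta r/2}\,d\eta}{\eta(1+\eta/k)}\le2\varepsilon\int_{k\varepsilon}^\infty\frac{d\eta}{\eta\,(1+\eta(r+1/k))}=2\varepsilon\log\Big(1+\frac1{\varepsilon(1+kr)}\Big).$$
Together with (15), this proves Theorem 1.

For $s,t\in[c,L-c]$, the two reflected terms in (9) are $O(e^{-2c\eta}e^{-\eta|s-t|})$ and can be absorbed in its error term. The same calculation then proves Theorem 4(b). ∎

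**Proof of Theorem 2.** Insert (10) into (14). The error in (10) contributes at most a constant times
$$k\int_{k\varepsilon}^\infty\Big(\frac{\varepsilon^2}{\eta^2}+\frac{\varepsilon}{(k+\eta)^2}\Big)d\eta=O(\varepsilon).$$
By (15), therefore,
$$\pi kA(t)E_N(t,t)=1+\operatorname{Re}\int_\Gamma\frac{ik}\zeta R(\zeta)\,d\zeta+O(\varepsilon).$$
The function $R$ is entire. By (8) we may move $\Gamma$ to the vertical ray $\{k+i\eta:\eta\ge k\varepsilon\}$, and the connecting segment contributes $O(\varepsilon)$. The integral becomes
$$-\int_{k\varepsilon}^\infty\frac{k}{k+i\eta}R(k+i\eta)\,d\eta .$$
We have $\big|\frac k{k+i\eta}-\mathbf 1_{\eta\le k}\big|\le\min(\eta/k,k/\eta)$. So, by (8), replacing the fraction by $\mathbf 1_{\eta\le k}$ costs $O(\varepsilon)$. Finally, Fubini's theorem gives
$$\operatorname{Re}\int_{k\varepsilon}^kR(k+i\eta)\,d\eta=\mathcal D_k.\tag{16}$$
This proves the theorem. ∎

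*Remark.* Suppose that $\sigma$ is Lipschitz and $\sigma'$ has bounded variation, as under the hypotheses of [H]. Two integrations by parts give $R(k+i\eta)=O(e^{-2c\eta}/k+k^{-2})$. With $\omega(h)=h$, (16) gives $\mathcal D_k=O(1/k)$. So in this class the rate in (1) at interior points is $O(1/N)$.

## 4. Proof of Theorem 3

Here $\ell(x)=x$, $L=1$ and $A=e^\sigma$.

### Part (a)

Put $k_j=2^j\pi$, $k=k_n=\pi N$ and $\varepsilon=k^{-\alpha}$. Extending the integral that defines $R$ to $(0,\infty)$ changes (16) by $O(e^{-2ck^{1-\alpha}})=O(\varepsilon)$. Termwise integration shows that the extended integral equals
$$\sum_{j\ge0}2^{-\alpha j}\cos(2k_jx)\,\frac{ik_j^2}{\zeta(\zeta^2-k_j^2)}.$$

Let $\zeta=k+i\eta$ with $0<\eta\le k$. For $j\ne n$ the fraction is $O(\min(1,4^{j-n})/k)$, so these terms sum to $O(\varepsilon/k)$. For $j=n$ the fraction is $1/(2\eta)+O(1/k)$. By (16),
$$\mathcal D_k=\tfrac12N^{-\alpha}\cos(2\pi Nx)\log(1/\varepsilon)+O(\varepsilon).$$
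Now apply Theorem 2. ∎

### A gluing observation

Let $\xi_j$ be Lipschitz functions for which the sets $\{\xi_j\ne0\}$ are disjoint. Suppose that, for some $k_j\ge1$ and $\varepsilon_j=\omega(1/k_j)$,
$$|\xi_j|\le\varepsilon_j,\qquad|\xi_j'|\le4k_j\varepsilon_j.\tag{17}$$
By (5), $|\xi_j(s)-\xi_j(t)|\le4\omega(|s-t|)$. For a given pair $s,t$, at most two of these differences are nonzero. Hence $\sum_j\xi_j\in C^\omega$.

### Part (b)

Let $c=\min(x,1-x)/2$. For a rapidly increasing sequence $k_j=\pi N_j$, chosen below, put
$$I_j=\Big[\frac\pi{4k_j},\ \frac{\pi}{k_j}\Big(\lfloor\varepsilon_j^{-1/2}\rfloor+\frac14\Big)\Big],\qquad\xi_j(h)=\varepsilon_j\cos(2k_jh)\mathbf 1_{I_j}(h).$$
The cosine vanishes at the endpoints of $I_j$, so (17) holds. By (5), the right endpoint of $I_j$ is $O(k_j^{-1/2})$. We may therefore require that $I_1\subset(0,c)$ and that $I_{j+1}$ lies to the left of $I_j$. Define $\sigma\in C^\omega$ by $\sigma(x+h)=\sum_j\xi_j(h)$.

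Write $W_k(h)=(e^{-2k\varepsilon h}-e^{-2kh})/(2h)$, so that $0\le W_k\le k$. Then
$$\mathcal D_{k_j}=\sum_m\int\xi_m(h)\cos(2k_jh)W_{k_j}(h)\,dh .$$
We estimate three groups of terms.

* *The term $m=j$.* On $I_j$ we have $W_{k_j}(h)=1/(2h)+O(k_j\varepsilon_j+k_je^{-2k_jh})$. So this term equals $\frac18\varepsilon_j\log(1/\varepsilon_j)+O(\varepsilon_j)$.
* *The terms $m>j$.* The function $\sum_{m>j}\xi_m$ is bounded by $\varepsilon_j$ and supported in $[0,\pi/(4k_j)]$. It contributes $O(\varepsilon_j)$.
* *The terms $m<j$.* The function $\sum_{m<j}\xi_m$ is Lipschitz with compact support in $(0,c)$. On that support $W_k$ and $W_k'$ are bounded uniformly in $k$. Integration by parts bounds the contribution by $C_j/k_j\le C_j\varepsilon_j$, where $C_j$ depends only on $k_1,\dots,k_{j-1}$.

Choose $k_j$ so large that $C_j\le\frac1{16}\log(1/\varepsilon_j)$. Then
$$\mathcal D_{k_j}\ge\tfrac1{16}\varepsilon_j\log(1/\varepsilon_j)-O(\varepsilon_j).$$
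Since $\varepsilon_j\asymp\omega(1/N_j)$, Theorem 2 completes the proof. ∎

### Part (c)

Since $E_{N-1}(x,y)-E_N(x,y)=\phi_N(x)\phi_N(y)/\lambda_N$, it suffices to find $\sigma\in C^\omega$ and $c_0>0$ such that
$$\frac{|\phi_N(x)\phi_N(y)|}{\lambda_N}>c_0\frac{\omega(1/N)}N\tag{18}$$
for infinitely many $N$.

By Dirichlet's simultaneous approximation theorem, there is an infinite set $\mathcal N\subset\mathbb N$ along which $|\cos\pi Nx|\to1$ and $|\cos\pi Ny|\to1$. If $\omega(h)=O(h)$, then $\sigma=0$ works. By concavity, we may therefore assume that $k\,\omega(1/k)\to\infty$.

**Step 1: Lipschitz coefficients.** Let $\sigma$ be Lipschitz, and let $u$ be a real solution with $\zeta=k>0$. The identities (6) hold for any Lipschitz $\beta$, and we take $\beta=\sigma$. With $\vartheta=\arg f$ they become
$$\vartheta'=k-\tfrac12\sigma'\sin2\vartheta,\qquad(\log|f|)'=\tfrac12\sigma'\cos2\vartheta,\qquad u=2e^{-\sigma/2}|f|\cos\vartheta.\tag{19}$$
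Since $\vartheta'-k$ is bounded, $\int_s^te^{2i\vartheta}=O(1/k)$. Approximating $\sigma'$ in $L^1$ by step functions shows that $\int_0^t\sigma'e^{2i\vartheta}\to0$ uniformly in $t$ as $k\to\infty$.

For the $N$th Neumann eigenfunction we may take $\vartheta(0)=0$, and then $\vartheta(1)=\pi N$. Hence, uniformly in $t$,
$$\sqrt{\lambda_N}=\pi N+o(1),\qquad\phi_N(t)=\sqrt2\,e^{-\sigma(t)/2}\cos(\pi Nt)+o(1).\tag{20}$$

**Step 2: an amplifying cell.** For $|\tau|\le1$ and $0\le h\le\pi/k$, define $\vartheta(h)\in[0,\pi]$ and $\sigma(h)$ by
$$kh=\vartheta+\tfrac\tau4\sin^22\vartheta,\qquad\sigma=\tau\sin2\vartheta .$$
We call this piece of coefficient a *$\tau$-cell*. Since $\vartheta'=k/(1+\tau\sin2\vartheta\cos2\vartheta)\in(0,2k]$, the definition makes sense. The function $\sigma$ vanishes at both ends of the cell, $|\sigma|\le|\tau|$, and $|\sigma'|\le4k|\tau|$.

The function $\vartheta$ solves the first equation of (19). The second reads $(\log|f|)'=\tau\vartheta'\cos^22\vartheta$. So a solution entering the cell at a critical point leaves it at a critical point. Its phase advances by $\pi$, exactly as for $\sigma=0$, while $|f|$ changes monotonically by the factor $e^{\pi\tau/2}$.

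**Step 3: induction.** Start with $\sigma_0=0$. Suppose that $\sigma_{j-1}$ is Lipschitz and vanishes near $x$ and $y$. Take a large $N\in\mathcal N$. Let $\phi$ and $k^2$ be the $N$th normalised eigenfunction and eigenvalue for $\sigma_{j-1}$, and put $\varepsilon=\omega(1/k)$. By (20), $|\phi(x)|,|\phi(y)|\ge1$, and on fixed neighbourhoods of $x$ and $y$ the function $\phi$ is a sinusoid of amplitude at most $2$. Put
$$n=\Big\lceil\frac{\log(k\varepsilon)}{\pi\varepsilon}\Big\rceil,\qquad P=e^{n\pi\varepsilon/2},\qquad\text{so that }\ k\varepsilon\le P^2\le e^\pi k\varepsilon .$$

Choose critical points $x_-<x<x_+$ of $\phi$ with $x_+-x_-\le2\pi/k$. Place $n$ consecutive $\varepsilon$-cells ending at $x_-$, and $n$ consecutive $(-\varepsilon)$-cells starting at $x_+$. Do the same at $y$. Since $k\varepsilon\to\infty$, we have $n\pi/k\to0$. So for large $N$ these cells fit inside disjoint neighbourhoods of $x$ and $y$ on which $\sigma_{j-1}=0$.

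The cells define a function $\xi_j$ satisfying (17) with $k_j=k$. The new coefficient $\sigma_j=\sigma_{j-1}+\xi_j$ is Lipschitz and still vanishes near $x$ and $y$.

Let $u$ solve the equation for $\sigma_j$ at $z=k^2$, with the initial data of $\phi$ at $0$. By Step 2, $u=\phi$ outside the two modified intervals, and $u=P\phi$ near $x$ and $y$. It satisfies both Neumann conditions and has $N$ zeros, so it is an $N$th eigenfunction for $\sigma_j$.

In the $m$th cell, counted outwards from $x$ or $y$, we have $|u|\le CPe^{-m\pi\varepsilon/2}$. Hence
$$\int_0^1u^2e^{\sigma_j}\le1+\frac{C'P^2}{k\varepsilon}\le C'',$$
with absolute constants. Since $|u(x)u(y)|\ge k\varepsilon$ and $k\le4N$, inequality (18) holds for $\sigma_j$ at this index $N=N_j$, with an absolute constant $c_0$.

**Step 4: the limit.** For fixed $N$, the left side of (18) depends continuously on $\sigma\in C[0,1]$. This follows from the min–max principle and continuous dependence for the initial value problem.

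The function $\sigma=\sum_j\xi_j$ lies in $C^\omega$, and $\|\sigma-\sigma_j\|_\infty\le\sup_{m>j}\varepsilon_m$. At each stage we choose $N_m$ so large that perturbations of $\sigma_j$ of size $\varepsilon_m$ preserve (18) at $N_j$, for all $j<m$. Then (18) holds for $\sigma$ at every $N_j$. ∎

## 5. Proof of Theorem 4(a)

We return to the original coordinate. All eigenfunctions vanish at a Dirichlet endpoint, so we exclude that case. Fix $z=\zeta^2$ with $\zeta$ in the open first quadrant. We first show that
$$kG(x,y;k^2z)\to\frac{i\,\mathbf 1_{x=y}}{\zeta\,(A_-(x)+A_+(x))}.\tag{21}$$

**Rescaling.** Suppose that $x$ is interior, and put
$$u_k(h)=kG(x+h/k,y;k^2z),\qquad v_k(h)=(p\,\partial_1G)(x+h/k,y;k^2z).$$
Write $p_k(h)=p(x+h/k)$, and define $q_k,w_k$ likewise. On any bounded interval, for large $k$ and $h\neq0$,
$$u_k'=v_k/p_k,\qquad v_k'=(k^{-2}q_k-zw_k)u_k.$$
At $0$ the function $u_k$ is continuous, and $v_k(0+)-v_k(0-)=-\mathbf 1_{x=y}$. Parseval's identity gives
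$$\int|u_k|^2w_k\,dh=\frac{\operatorname{Im}\big(kG(y,y;k^2z)\big)}{\operatorname{Im}z}.\tag{22}$$

Let $M_k$ be the coefficient matrix of this system. Let $M$ be that of the system $u'=r_\pm v$, $v'=-zw_\pm u$ on $\pm h>0$. Since $x$ is good, the $M_k$ are bounded in $L^1_{\rm loc}$, and $\int_0^h(M_k-M)\to0$ locally uniformly. The fundamental matrices satisfy
$$U_k-U=\int_0^hM_k(U_k-U)+\int_0^h(M_k-M)U .$$
Integration by parts in the last term and Gronwall's inequality show that $U_k\to U$ locally uniformly.

**Compactness.** It follows that the Gram matrices in $L^2([0,1],w_k\,dh)$ of the two fundamental solutions converge to a positive definite matrix. So, for some $c_1>0$ and large $k$,
$$\int_0^1|u_k|^2w_k\,dh\ge c_1\big(|u_k(0)|^2+|v_k(0+)|^2\big).$$
If $x=y$, the right side of (22) is at most $|u_k(0)|/\operatorname{Im}z$, so the initial data are bounded. In particular, the right side of (22) is bounded for every good $y$. The initial data are then also bounded when $x\ne y$.

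Every subsequential limit $(u,v)$ solves the limiting system, and $u\in L^2(\mathbb R)$ by (22). Hence
$$u(h)=u(0)e^{i\zeta\sqrt{r_\pm w_\pm}\,|h|}\quad(\pm h>0),\qquad v(0\pm)=\pm i\zeta A_\pm u(0).$$
The jump condition determines $u(0)$ and gives (21).

At an endpoint $x=a$ with boundary condition $p\phi'=\gamma\phi$, the same argument applies on $h\ge0$. The jump condition is replaced by $v_k(0+)=\gamma u_k(0)/k-\mathbf 1_{x=y}$, which gives (21) with $A_-=0$. The endpoint $b$ is symmetric.

**The Tauberian step.** Let $c_n=\phi_n(x)$, or let $c_n=\phi_n(x)+\phi_n(y)$ with $x\ne y$. Let $S$ be the sum of $1/(A_-+A_+)$ over the one or two points involved. Let $\mu_k$ be the measure with mass $c_n^2/k$ at $\lambda_n/k^2$. By (21),
$$\int\frac{d\mu_k(\lambda)}{\lambda-z}\to\frac{iS}\zeta=\int_0^\infty\frac{S\,d\lambda}{\pi\sqrt\lambda\,(\lambda-z)}\qquad(\operatorname{Im}z>0).$$

For large $k$, regard $\tilde\mu_k=\mu_k/(\lambda+2)$ as a positive measure on the compact space $[-1,\infty]$. Taking real parts at $z=-2+i$ shows that the total masses are bounded. Any weak limit $\tilde\mu$ satisfies
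$$\tilde\mu(\{\infty\})+\int_{[-1,\infty)}\frac{\lambda+2}{\lambda-z}\,d\tilde\mu=\frac{iS}{\zeta}.$$
Letting $z\to i\infty$ shows that there is no mass at infinity. Stieltjes inversion then shows that $d\tilde\mu=S\,\mathbf 1_{\lambda>0}\,d\lambda/(\pi\sqrt\lambda(\lambda+2))$. This measure has no atom at $1$, so
$$k\sum_{\lambda_n>k^2}\frac{c_n^2}{\lambda_n}=\int_{(1,\infty]}\frac{\lambda+2}\lambda\,d\tilde\mu_k\to\frac{2S}\pi .$$
The first choice of $c_n$ gives the diagonal limit. The second, after subtracting the two diagonal limits, gives the off-diagonal limit.

Finally, every regular problem satisfies $\sqrt{\lambda_N}\sim\pi N/L$ by [AM]. Since $E_N=T_{\sqrt{\lambda_N}}$, the assertion about $E_N$ follows. ∎
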